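# A short proof of the Kac–Wakimoto conjecture for the periplectic Lie superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entova-Aizenbud and Serganova proved that a finite-dimensional $\mathfrak p(n)$-module in a block with label $k\neq 0,\pm1$ has superdimension zero. We give a one-page proof. The supercharacter of a module in block $k$ is an eigenfunction, with eigenvalue $k$, of an explicit operator built from sign changes of the variables. A substitution in this equation gives the theorem.

## 1. Introduction

Let $\mathfrak g=\mathfrak p(n)\subset\mathfrak{gl}(n|n)$ be the complex Lie superalgebra of matrices
$$\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B^t=B,\quad C^t=-C .$$
The blocks $C,A,B$ give a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, with $\mathfrak g_0=\mathfrak{gl}(n)$. Let $\mathcal F_n$ be the category of finite-dimensional $\mathfrak g$-modules on which the action of $\mathfrak g_0$ integrates to $GL(n)$.

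As in [ES1], a weight $\lambda=\sum\lambda_i\varepsilon_i\in\mathbb Z^n$ is *dominant* if $\lambda_1\le\dots\le\lambda_n$. Let $V(\lambda)$ be the corresponding simple $GL(n)$-module, taken purely even. Let $L(\lambda)$ be the simple $\mathfrak g$-module whose space of $\mathfrak g_{-1}$-invariants is $V(\lambda)$. Up to parity, these are all the simple objects of $\mathcal F_n$. Put
$$\deg\lambda=\sum_i\lambda_i,\qquad \bar\lambda_i=\lambda_i+i-1,\qquad \kappa(\lambda)=\sum_i(-1)^{\bar\lambda_i}.$$
Let $\mathcal F_n^k$ consist of the modules all of whose composition factors are, up to parity, of the form $L(\lambda)$ with $\kappa(\lambda)=k$. These subcategories are the blocks up to parity: $\mathcal F_n=\bigoplus_k\mathcal F_n^k$ [BDE+, §9].

**Theorem** (Entova-Aizenbud–Serganova [ES1, Theorem 1]). *If $M\in\mathcal F_n^k$ and $k\ne0,\pm1$, then $\operatorname{sdim}M=0$.*

### Previous proofs

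I know of two proofs, both due to Entova-Aizenbud and Serganova.

The shorter one [ES1] shows that a Duflo–Serganova functor $\mathcal F_n\to\mathcal F_{n-2}$ preserves blocks. It proves that this functor commutes with translation functors, and then translates simple modules into the extreme blocks $k=\pm n$. It relies on several results of [BDE+]: the adjunctions between translation functors, their action on blocks and on indecomposable projectives, and the simplicity of typical thin Kac modules.

The second proof [ES2] obtains the theorem from much finer results. These are a description of the composition factors of the Duflo–Serganova image of every simple module, and a combinatorial formula for every $\operatorname{sdim}L(\lambda)$.

### What is new

The new ingredient is the eigenvalue equation of Lemma 1. It reduces the theorem to an elementary statement about Laurent polynomials (Lemma 2). The resulting proof, in Sections 2 and 3, uses no Duflo–Serganova functor, translation functors, projective modules, typicality criterion or decomposition numbers. Its inputs are the PBW theorem, Weyl's character formula for $GL(n)$, and the block decomposition in terms of which the theorem is stated.

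The appendix is optional. It proves from scratch the one consequence of the block decomposition that we use, so that even this citation can be avoided.

The induction from $n$ to $n-2$ follows [ES1]. Our substitution $x_{n-1}=x_n^{-1}=t$ is known to describe the Duflo–Serganova functor on supercharacters [HR, IRS], and a cancellation similar to (4) below appears in [IRS]. No result of these three papers is used.

## 2. Thin Kac modules

We recall some standard facts (cf. [BDE+, §3.1]). The supercharacter of $M\in\mathcal F_n$ is the Laurent polynomial
$$\operatorname{sch}M=\sum_\mu(\operatorname{sdim}M_\mu)\,x_1^{\mu_1}\cdots x_n^{\mu_n}.$$
Its value at $(1,\dots,1)$ is $\operatorname{sdim}M$.

The thin Kac module is $\nabla(\lambda)=\operatorname{Coind}_{\mathfrak g_0\oplus\mathfrak g_1}^{\mathfrak g}V(\lambda)$, where $\mathfrak g_1$ acts on $V(\lambda)$ by zero. By PBW, it is $\Lambda(\mathfrak g_{-1}^*)\otimes V(\lambda)$ as a $\mathfrak g_0$-module, and its space of $\mathfrak g_{-1}$-invariants is $V(\lambda)$. The weights of $\mathfrak g_{-1}^*$ are $\varepsilon_i+\varepsilon_j$ for $i<j$. Weyl's formula therefore gives
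$$Q\cdot\operatorname{sch}\nabla(\lambda)=\det\big(x_i^{\bar\lambda_j}\big)_{i,j=1}^n,\qquad\text{where}\quad Q=\prod_{i<j}\frac{x_j-x_i}{1-x_ix_j}. \tag{1}$$

Every nonzero submodule of $\nabla(\lambda)$ has nonzero $\mathfrak g_{-1}$-invariants, so it contains $V(\lambda)$. Thus $\nabla(\lambda)$ has simple socle $L(\lambda)$. In particular it is indecomposable, and so lies in the block $\mathcal F_n^{\kappa(\lambda)}$.

All weights of $L(\lambda)$ have degree at least $\deg\lambda$, and all weights of $\nabla(\lambda)/L(\lambda)$ have degree greater than $\deg\lambda$. Hence
$$\operatorname{sch}L(\lambda)=\operatorname{sch}\nabla(\lambda)+\sum_{\substack{\deg\mu>\deg\lambda\\ \kappa(\mu)=\kappa(\lambda)}}a_{\lambda\mu}\operatorname{sch}L(\mu), \tag{2}$$
where the sum is finite and the $a_{\lambda\mu}$ are integers. Their values will not matter.

## 3. Proof of the theorem

Let $s_i$ be the substitution $x_i\mapsto-x_i$ on rational functions of $x_1,\dots,x_n$. Define
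$$D_nf=Q^{-1}(s_1+\dots+s_n)(Qf).$$
Computing $s_i(Q)/Q$ factor by factor gives
$$D_nf=\sum_{i=1}^n\Big(\prod_{j\ne i}c(x_i,x_j)\Big)s_if,\qquad c(x,y)=\frac{(y+x)(1-xy)}{(y-x)(1+xy)}. \tag{3}$$

**Lemma 1.** *If $M\in\mathcal F_n^k$, then $D_n\operatorname{sch}M=k\operatorname{sch}M$.*

*Proof.* The operator $s_1+\dots+s_n$ multiplies each monomial of the determinant in (1) by $\sum_j(-1)^{\bar\lambda_j}=\kappa(\lambda)$. So $D_n-k$ kills $\operatorname{sch}\nabla(\lambda)$ whenever $\kappa(\lambda)=k$.

Fix an integer $N$. Expand $\operatorname{sch}M$ using a composition series, and apply (2) repeatedly. After finitely many steps, $\operatorname{sch}M$ is written as a linear combination of supercharacters $\operatorname{sch}\nabla(\lambda)$ with $\kappa(\lambda)=k$, plus a Laurent polynomial $r_N$ with no monomial of total degree less than $N$.

Let $P=\prod_{i<j}(x_j-x_i)(1+x_ix_j)$. Then
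$$P\cdot(D_n-k)\operatorname{sch}M=P\cdot(D_n-k)\,r_N .$$
By (3), the operator $P\cdot(D_n-k)$ is a combination of $1,s_1,\dots,s_n$ with polynomial coefficients. So the right side is a Laurent polynomial with no monomial of degree less than $N$. The left side does not depend on $N$, so it is zero. ∎

**Lemma 2.** *Let $f$ be a Laurent polynomial in $n\ge0$ variables with $D_nf=kf$, where $k\ne0,\pm1$. Then $f(1,\dots,1)=0$.*

*Proof.* We have $D_0=0$ and $D_1^2=s_1^2=1$. So $f=0$ if $n\le1$.

Let $n\ge2$ and fix a real number $t>1$. Substitute $x_{n-1}=t$ and $x_n=t^{-1}$ in (3). No denominator becomes identically zero, and the formula for $c$ gives
$$c(t,t^{-1})=c(t^{-1},t)=0,\qquad c(x,t)\,c(x,t^{-1})=1. \tag{4}$$
The first identity kills the terms $i=n-1$ and $i=n$ of (3). The second removes the factors $j=n-1$ and $j=n$ from every other term. Therefore the Laurent polynomial $f_t=f(x_1,\dots,x_{n-2},t,t^{-1})$ satisfies
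$$D_{n-2}f_t=kf_t .$$
By induction, $f(1,\dots,1,t,t^{-1})=0$. Now let $t\to1$. ∎

Applying Lemmas 1 and 2 to $f=\operatorname{sch}M$ gives $\operatorname{sdim}M=f(1,\dots,1)=0$. **This proves the theorem.** ∎

**Remark.** The same argument gives more. The operator $D_m$ is conjugate to a sum of $m$ commuting involutions, so its eigenvalues lie in $[-m,m]$. Suppose $M\in\mathcal F_n^k$ and $0\le n-2r<|k|$. Making the substitution $r$ times shows that
$$(\operatorname{sch}M)(x_1,\dots,x_{n-2r},t_1,t_1^{-1},\dots,t_r,t_r^{-1})=0$$
for all real $t_1,\dots,t_r>1$, and hence identically.

## Appendix. A direct proof that $\nabla(\lambda)\in\mathcal F_n^{\kappa(\lambda)}$

The block decomposition was used only to obtain the condition $\kappa(\mu)=\kappa(\lambda)$ in (2). Here is a direct proof of that known fact. The operator $\Omega$, the functors $\Theta_a$ and their effect on thin Kac modules are due to [BDE+]; we rederive the little that is needed.

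In this appendix, modules are identified with their parity shifts. Write $\mu\prec\lambda$ if $L(\mu)$ is a composition factor of $\nabla(\lambda)$.

**Proposition.** *If $\mu\prec\lambda$, then $\kappa(\mu)=\kappa(\lambda)$.*

*Proof.* **Step 1: invariants and composition factors.** Let $N\in\mathcal F_n$.

(a) If $V(\nu)\subset N^{\mathfrak g_{-1}}$, then $L(\nu)$ is a composition factor of $N$. This holds because taking invariants is left exact.

(b) Every composition factor of $N$ occurs in some $\nabla(\nu)$ with $V(\nu)\subset N^{\mathfrak g_{-1}}$. To see this, choose a $\mathfrak g_0$-summand $V(\nu)$ of $N$ of lowest degree. It is killed by $\mathfrak g_{-1}$. A $\mathfrak g_0$-projection $N\to V(\nu)$ kills $\mathfrak g_1N$, so it gives a nonzero $\mathfrak g$-map $N\to\nabla(\nu)$. Apply induction on the dimension to the kernel of this map.

**Step 2: the operator $\Omega$.** Let $W=W_{\bar0}\oplus W_{\bar1}=\mathbb C^{n|n}$. Write $E_{ab}$ for the matrix units, with indices in $\{1,\dots,n,1',\dots,n'\}$. The matrices
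$$\begin{pmatrix}A&B\\ C&A^t\end{pmatrix},\qquad B^t=-B,\quad C^t=C,$$
form a $\mathfrak g$-submodule $\mathfrak g'\subset\mathfrak{gl}(n|n)$. The invariant pairing $\frac12\operatorname{str}(YX)$, for $Y\in\mathfrak g'$ and $X\in\mathfrak g$, identifies $\mathfrak g'$ with $\mathfrak g^*$. Its canonical element $\Omega\in\mathfrak g\otimes\mathfrak g'$ therefore acts as a $\mathfrak g$-endomorphism of $N\otimes W$, naturally in $N$. Let $\Theta_aN$ be its generalized eigenspace with eigenvalue $a$. The functor $\Theta_a$ is exact.

Write $\Omega=\Omega_{-1}+\Omega_0+\Omega_1$ with $\Omega_d\in\mathfrak g_d\otimes\mathfrak g'$. The second tensor factors of $\Omega_1$ kill $W_{\bar1}$, and
$$\Omega_0=\sum_{i,j}A_{ij}\otimes(E_{ji}+E_{i'j'}),\qquad \Omega_{-1}=\sum_{i<j}C_{ij}\otimes B_{ij},$$
where $A_{ij}=E_{ij}-E_{j'i'}$, $C_{ij}=E_{i'j}-E_{j'i}$ and $B_{ij}=E_{ji'}-E_{ij'}$.

By Pieri's rule,
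$$V(\lambda)\otimes W_{\bar0}=\bigoplus_iV(\lambda+\varepsilon_i),\qquad V(\lambda)\otimes W_{\bar1}=\bigoplus_iV(\lambda-\varepsilon_i),$$
with non-dominant weights omitted. On these two spaces $\Omega_0$ acts as $+\sum A_{ij}\otimes A_{ji}$ and $-\sum A_{ij}\otimes A_{ji}$ respectively.

The Casimir element $\sum A_{ij}A_{ji}$ of $\mathfrak{gl}(n)$ acts on $V(\nu)$ by $z(\nu)=\sum_i\nu_i(\nu_i+2i-n-1)$, and on $W$ by $n$. So $\Omega_0$ acts on $V(\lambda\pm\varepsilon_i)$ by $\pm\frac12\big(z(\lambda\pm\varepsilon_i)-z(\lambda)-n\big)$. That is, it acts by
$$\bar\lambda_i-(n-1)\ \text{ on }V(\lambda+\varepsilon_i),\qquad \bar\lambda_i\ \text{ on }V(\lambda-\varepsilon_i). \tag{5}$$

**Step 3: if $\mu-\varepsilon_i$ is dominant, then $L(\mu-\varepsilon_i)$ occurs in $\Theta_{\bar\mu_i}L(\mu)$.** The subspace
$$V(\mu-\varepsilon_i)\subset V(\mu)\otimes W_{\bar1}\subset L(\mu)\otimes W$$
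is killed by $\mathfrak g_{-1}$, by $\Omega_{-1}$ and by $\Omega_1$. The claim follows from (5) and (a).

**Step 4: every composition factor of $\Theta_a\nabla(\lambda)$ occurs in some $\nabla(\lambda\pm\varepsilon_j)$ with $\bar\lambda_j=a$.** Grade $\nabla(\lambda)\otimes W$ by the degree of the first factor. Let $\pi$ be the projection onto the lowest piece $V(\lambda)\otimes W$.

Let $v\ne0$ be a $\mathfrak g_{-1}$-invariant vector. Its lowest nonzero component is killed by $\mathfrak g_{-1}\otimes1$, so it lies in $V(\lambda)\otimes W$. Thus $\pi$ is injective on invariants.

Invariance also gives $(C_{ij}\otimes1)v=-(1\otimes C_{ij})v$. Since $B_{ij}$ and $C_{ij}$ are odd and $B_{ij}C_{ij}=E_{ii}+E_{jj}$, we get
$$\Omega_{-1}v=-\sum_{i<j}(1\otimes B_{ij})(C_{ij}\otimes1)v=\sum_{i<j}(1\otimes B_{ij}C_{ij})v=(n-1)(1\otimes p)v,$$
where $p$ is the projection of $W$ onto $W_{\bar0}$. Moreover $\pi\Omega_1=0$, because $\mathfrak g_1$ raises degrees. Hence
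$$\pi\Omega v=T\pi v,\qquad\text{where } T=\Omega_0+(n-1)(1\otimes p).$$
By (5), $T$ acts on both $V(\lambda+\varepsilon_j)$ and $V(\lambda-\varepsilon_j)$ by $\bar\lambda_j$. So $\pi$ embeds the $\mathfrak g_0$-module $(\Theta_a\nabla(\lambda))^{\mathfrak g_{-1}}$ in the sum of the $V(\lambda\pm\varepsilon_j)$ with $\bar\lambda_j=a$. The claim follows from (b).

**Step 5: conclusion.** Steps 3 and 4 and the exactness of $\Theta_a$ give:

> $(*)$ If $\mu\prec\lambda$ and $\mu-\varepsilon_i$ is dominant, then $\bar\mu_i=\bar\lambda_j$ for some $j$, and $\mu-\varepsilon_i\prec\lambda\pm\varepsilon_j$ for some choice of sign.

Passing from $(\mu,\lambda)$ to $(\mu-\varepsilon_i,\lambda\pm\varepsilon_j)$ changes both $\kappa(\mu)$ and $\kappa(\lambda)$ by $-2(-1)^{\bar\mu_i}$. So it preserves their difference.

Make this move $n-1$ times with $i=1$, then $n-2$ times with $i=2$, and so on. Each move keeps $\mu$ dominant, and we are reduced to the case $\mu_1<\dots<\mu_n$. In that case every $\mu-\varepsilon_i$ is dominant, so by $(*)$ every $\bar\mu_i$ is one of the $\bar\lambda_j$. Both sequences are strictly increasing of length $n$. Hence $\mu=\lambda$, and the difference $\kappa(\mu)-\kappa(\lambda)$ is zero. ∎
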